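\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\cH{{\cal H}}
\newcommand\cK{{\cal K}}
\newcommand\Lt{{\rm L}^2}
\newcommand\PW{{\rm PW}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{Sampling without aliasing on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every nonabelian, simply connected nilpotent Lie group $G$ contains, for each $D>0$, a quasi-lattice $\Gamma$ of density $D$ with the following property. Every leftinvariant subspace of $\Lt(G)$ of Plancherel dimension at most $D$ is equivalent to a space with an exact Whittaker-Shannon-Kotel'nikov expansion along $\Gamma$, and the expansion is orthogonal when the dimension equals $D$. Thus one set attains the Nyquist rate for all spectra of a given size. No bound on bandwidth or multiplicity is needed, and $G$ need not have a lattice. No such set exists in $\RR^n$. We also determine which spaces can be sampled along a lattice of $G$. In the last section we exhibit universal sets in the Heisenberg group, obtained by tilting the integer lattice.
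\end{abstract}

\section{Introduction}

We begin by fixing terminology. All groups are second countable, locally compact and unimodular, and carry a fixed Haar measure, written $|\cdot|$ or $dx$. Nilpotent Lie groups are connected and simply connected. Representations are unitary and strongly continuous, on separable spaces. We write $\lambda_G$ and $\varrho_G$ for the left and right regular representations, and $f^*(x)=\overline{f(x^{-1})}$. A family $(\eta_i)$ is a {\bf tight frame with constant $c$} if $\sum_i|\langle f,\eta_i\rangle|^2=c\|f\|^2$ for all $f$. The following notion is due to F\"uhr \cite{Fu}.

\begin{defn}
Let $\Gamma\subset G$ be countable. A closed leftinvariant space $\cH\subset\Lt(G)$ of continuous functions is a {\bf sampling space} for $\Gamma$, with constant $c>0$ and {\bf sinc-type function} $S\in\cH$, if all $f\in\cH$ satisfy
\[
\sum_{\gamma\in\Gamma}|f(\gamma)|^2=c\|f\|_2^2~,\qquad f(x)=\sum_{\gamma\in\Gamma}f(\gamma)S(\gamma^{-1}x)~,
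\]
the series converging in norm and uniformly. It has the {\bf interpolation property} if every sequence in $\ell^2(\Gamma)$ is the restriction of some $f\in\cH$.
\end{defn}

\begin{ex}[Kluv\'anek \cite{Kl}]\label{ex:kl}
For $\Omega\subset\RR^n$ of finite measure let $\PW_\Omega$ be the space of $\Lt$-functions whose Fourier transform vanishes outside $\Omega$, and let $\widehat{S_\Omega}=\chi_\Omega$. Let $L$ be a lattice of covolume $1/D$, with dual lattice $L^\perp$. If the $L^\perp$-translates of $\Omega$ are pairwise disjoint, then Parseval's formula on $\RR^n/L^\perp$ shows that the $L$-translates of $S_\Omega$ are a tight frame of $\PW_\Omega$ with constant $D$. Hence $\PW_\Omega$ is a sampling space for $L$.
\end{ex}

The hypothesis of the example restricts the size of the spectrum, through the Nyquist condition $|\Omega|\le D$. It also restricts its shape, since no two frequencies may be aliases of each other. F\"uhr found the same two restrictions on the Heisenberg group $\HH$. There a leftinvariant space is determined up to equivalence by a multiplicity function $m$ on $\RR\setminus\{0\}$, and its size is $\int m(h)|h|\,dh$. By \cite[Theorem 4.1(i), Corollary 4.6]{Fu}, it is equivalent to a sampling space for the integer lattice iff
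\begin{equation}\label{eq:fuehr}
m(h)|h|+m(h-1)|h-1|\le 1\qquad\mbox{almost everywhere.}
\end{equation}
He showed that some bandlimited spaces of finite size cannot be sampled in this way along any lattice, and he raised the question of what happens on other groups \cite[Corollary 4.5, Remarks 4.7]{Fu}.

We show that on a nonabelian nilpotent group the restriction on the shape can be removed completely. For instance, if the integer lattice of $\HH$ is tilted by an irrational amount, then (\ref{eq:fuehr}) may be replaced by
\[
\int_\RR m(h)|h|\,dh\le1~,
\]
and equality yields the interpolation property. Our main result, Theorem \ref{thm:main}, provides such a set in every nonabelian nilpotent Lie group and for every density.

The paper is organised as follows. Section 2 defines the size of a representation and the density of a sampling set. Section 3 states the results and compares them with the Euclidean case. The two devices behind the proofs are a reduction to subgroups (Section 4) and a packing theorem (Section 5). They are combined in Section 6. Section 7 treats the Heisenberg group explicitly, and an appendix collects what we need about von Neumann algebras.

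Exact sampling on nonabelian groups has so far been established for particular groups and spectra. Currey and Mayeli \cite{CuMa} found a space with the interpolation property for the integer lattice of $\HH$, which shows that part (iii) of \cite[Theorem 4.1]{Fu} has to be amended. Oussa \cite{Ou1,Ou2} constructed sampling spaces on classes of two-step and metabelian nilpotent groups. For irreducible representations of nilpotent groups, orthonormal bases in an orbit were obtained in \cite{GrRo,Ou3}, with sets adapted to the representation. Nearly tight frames are known for irreducible representations of many other groups \cite{Ou4}.

For stable rather than exact sampling there are general existence theorems \cite{FuGr,FrSp}, and necessary density conditions for localised kernels \cite{La,FGHKR}. Bownik and van Velthoven \cite{BoVe1,BoVe2} come within a factor $1\pm\varepsilon$ of the critical density. They keep the given reproducing kernel, which we do not, but their sets depend on the space and their systems need not be tight or orthogonal. Sets that serve many spectra at once were discovered by Olevskii and Ulanovskii \cite{OlUl}; see also Matei and Meyer \cite{MaMe}. These give stable sampling in the Euclidean case, for compact spectra of measure strictly below the density. We borrow the word ``universal'' from them.

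Several ingredients of our proof come from other contexts. Rearranging a set so that it tiles under two actions is the method of Dai, Larson and Speegle \cite{DLS} and of Han and Wang \cite{HaWa}. The relevance of lattice counting and recurrence to such problems was brought out by Bownik and Speegle \cite{BoSp}. A packing condition in the dual of an abelian normal subgroup appears as a sufficient condition for sampling in \cite{Ou2}. Lemma \ref{lem:masa} goes back to Kadison \cite{Ka}, and our treatment of lattices follows Bekka \cite{Be}.

\section{Plancherel dimension and quasi-lattices}

For a representation $(\pi,\cH_\pi)$ of $G$ put $V_\eta f(x)=\langle f,\pi(x)\eta\rangle$. The vector $\eta$ is {\bf admissible} if $V_\eta:\cH_\pi\to\Lt(G)$ is an isometry. Since we shall restrict representations to subgroups, we allow several vectors.

\begin{defn}
A countable family $(\eta_i)\subset\cH_\pi$ is {\bf admissible} if $\sum_i\|V_{\eta_i}f\|_2^2=\|f\|^2$ for all $f\in\cH_\pi$. The {\bf Plancherel dimension} of $\pi$ is $\dim_G\pi=\sum_i\|\eta_i\|^2$. If there is no admissible family, we put $\dim_G\pi=\infty$.
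\end{defn}

The choice of the family is irrelevant. Indeed, for a second family $(\eta_j')$ we have
\[
\sum_j\|\eta_j'\|^2=\sum_{i,j}\int_G|\langle\eta_j',\pi(x)\eta_i\rangle|^2dx=\sum_i\|\eta_i\|^2~,
\]
by unimodularity. An admissible family projects to an admissible family of any subrepresentation, and $\dim_G$ is additive on countable direct sums.

If $\cH\subset\Lt(G)$ is closed, leftinvariant and consists of continuous functions, then point evaluations are bounded, by the closed graph theorem. The vector $S$ representing evaluation at the identity $e$ satisfies $V_Sf=f$. Thus $\dim_G\cH=\|S\|_2^2=S(e)<\infty$. This is the critical density of \cite{FGHKR}. For groups of type I it is the integral of the multiplicity function against Plancherel measure. In particular $\dim_{\RR^n}\PW_\Omega=|\Omega|$ and $\dim_\HH\cH=\int m(h)|h|\,dh$.

The next lemma is essentially \cite[Proposition 2.2]{Fu}.

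\begin{lemma}\label{lem:basic}
Let $\eta\neq0$ be admissible, and let $\pi(\Gamma)\eta$ be a tight frame with constant $c$. Then $V_\eta(\cH_\pi)$ is a sampling space with constant $c$ and sinc-type function $c^{-1}V_\eta\eta$. Moreover $\dim_G\pi\le c$. Equality holds iff $c^{-1/2}\pi(\Gamma)\eta$ is an orthonormal basis, iff $V_\eta(\cH_\pi)$ has the interpolation property.
\end{lemma}

\begin{proof}
Apply $V_\eta$ to $f=c^{-1}\sum_\gamma\langle f,\pi(\gamma)\eta\rangle\pi(\gamma)\eta$. The resulting series converges uniformly, since $\|V_\eta f\|_\infty\le\|f\|\,\|\eta\|$. The vectors of a tight frame with constant $1$ have norm at most $1$. They all have norm $1$ iff they are an orthonormal basis, iff the coefficient operator is onto. Finally, $\|\eta\|^2=\dim_G\pi$.
\end{proof}

Every nonzero sampling space arises in this way, with its reproducing kernel in the role of $\eta$.

\begin{defn}\label{def:univ}
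A set $\Gamma\subset G$ is a {\bf quasi-lattice of density $D$} if $e$ is isolated in $\Gamma^{-1}\Gamma$ and $G$ is the disjoint union of the sets $\gamma F$, $\gamma\in\Gamma$, for some relatively compact Borel set $F$ with $|F|=1/D$. We call $F$ a {\bf cell}. The quasi-lattice is {\bf universal} if every representation $\pi$ with $\dim_G\pi\le D$ has an admissible vector $\eta$ such that $\pi(\Gamma)\eta$ is a tight frame with constant $D$.
\end{defn}

Requiring the constant to be $D$ means that each sample is weighted by the volume of its cell. For lattices this is automatic \cite[Proposition 2.6]{Fu}. The following Landau-type argument shows that on nilpotent groups $D$ is the least possible constant, and the only possible one under a mild regularity condition. Let $B_r$ be the closed ball of radius $r$ about $e$ for a leftinvariant Riemannian metric.

\begin{prop}\label{prop:const}
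Let $\Gamma$ be a quasi-lattice of density $D$ in a nilpotent Lie group, and let $\cH\ne\{0\}$ be a sampling space for $\Gamma$ with constant $c$. Then $c\ge D$. Suppose that $\cH$ contains some $f\ne0$ whose local maximal functions $f^\sharp_s(x)=\sup_{u\in B_s}|f(xu)|$ are square-integrable. Then $c=D$, and hence $\dim_G\cH\le D$.
\end{prop}

\begin{proof}
Choose $s$ with $F\subset B_s$. By polynomial growth there are radii $r_i>i$ with $|B_{r_i+i}|/|B_{r_i-i}|\to1$. For $y\in B_R$, the union of the cells $\gamma F$ with $\gamma\in B_ry$ lies between $B_{r-R-s}$ and $B_{r+R+s}$. Hence $n_i(y)=\#(\Gamma\cap B_{r_i}y)/|B_{r_i}|$ tends to $D$, uniformly on compact sets. For Borel functions $g\ge0$,
\begin{equation}\label{eq:avg}
\frac1{|B_{r_i}|}\int_{B_{r_i}}\sum_{\gamma\in\Gamma} g(x^{-1}\gamma)\,dx=\int_Gg(y)\,n_i(y)\,dy~.
\end{equation}
If $g=|f|^2$ for a unit vector $f\in\cH$, the left side is $c$. So $c\ge D$ by Fatou's lemma.

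Next, $|f(x^{-1}\gamma)|\le f_s^\sharp$ on $x^{-1}\gamma F$, and these sets are disjoint. Thus the terms with $x^{-1}\gamma\notin B_R$ contribute at most $D\int_{G\setminus B_{R-s}}(f_s^\sharp)^2$ to $\sum_\gamma|f(x^{-1}\gamma)|^2$. Applying (\ref{eq:avg}) to $|f|^2\chi_{B_R}$ gives $c\le D+D\int_{G\setminus B_{R-s}}(f_s^\sharp)^2$. Now let $R\to\infty$.
\end{proof}

\section{Main results}

\begin{thm}\label{thm:main}
Let $G\neq\{e\}$ be a nilpotent Lie group. If $G$ is nonabelian, it contains a universal quasi-lattice of density $D$ for every $D>0$. If $G$ is abelian, it contains no universal quasi-lattice.
\end{thm}

In view of Lemma \ref{lem:basic}, this has the following meaning for sampling.

\begin{cor}\label{cor:main}
Let $G$ be a nonabelian nilpotent Lie group and $D>0$. There is a quasi-lattice $\Gamma\subset G$ of density $D$ such that the following hold for every closed leftinvariant subspace $\cH\ne\{0\}$ of $\Lt(G)$.
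\begin{enumerate}
\item[(i)] There is an admissible $\Phi\in\cH$ for which $\lambda_G(\Gamma)\Phi$ is a tight frame of $\cH$ with constant $D$ iff $\dim_G\cH\le D$.
\item[(ii)] For such $\Phi$, the isometry $f\mapsto f*\Phi^*$ commutes with left translations and maps $\cH$ onto a sampling space for $\Gamma$.
\item[(iii)] This sampling space has the interpolation property iff $\dim_G\cH=D$. In that case $D^{-1/2}\lambda_G(\Gamma)\Phi$ is an orthonormal basis of $\cH$.
\end{enumerate}
\end{cor}

In particular, every nonzero closed leftinvariant space of continuous functions has an orthonormal basis of translates of one function, along a quasi-lattice of exactly the critical density. Applied to a spectral band of a sub-Laplacian, this gives Shannon wavelets with a single generator.

\begin{cor}\label{cor:wav}
Let $G$ be a nonabelian stratified group with dilations $\delta_a$, homogeneous dimension $Q$ and positive leftinvariant sub-Laplacian ${\cal L}$. For every $a>1$ there are a quasi-lattice $\Gamma$ and a function $\psi$ in the range of $\chi_{[1,a^2)}({\cal L})$ such that the functions
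\[
x\mapsto a^{jQ/2}\,\psi(\gamma^{-1}\delta_{a^j}x)\qquad(j\in\ZZ,~\gamma\in\Gamma)
\]
are an orthonormal basis of $\Lt(G)$.
\end{cor}

The method also applies to some groups that are not nilpotent.

\begin{thm}\label{thm:other}
Let $A\cong\RR^n$ be a closed normal subgroup of the unimodular group $G$, equal to its own centraliser. Suppose that $G/A$ has a cocompact lattice containing an element whose powers act unboundedly on $A$. Then $G$ contains universal quasi-lattices of every density.
\end{thm}

Examples are the Poincar\'e group $\RR^4\rtimes{\rm SO}_0(3,1)$, the groups $\RR^n\rtimes{\rm SL}(n,\RR)$ for $n\ge2$, and $\RR^n\rtimes_{\exp(tX)}\RR$ for any traceless $X\ne0$ with real eigenvalues.

For comparison we give the general form of (\ref{eq:fuehr}). Let $\Gamma$ be a lattice in a nilpotent Lie group $G$, and put $\Gamma_0=\Gamma\cap Z(G)$. Let $\mu_0$ be the Haar probability measure of the torus $\widehat{\Gamma_0}$. Given $\pi$, let $P$ be the spectral measure of $\pi|_{\Gamma_0}$. The spaces $P(E)\cH_\pi$ are $G$-invariant, so
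\[
\nu_\pi(E)=\dim_G\big(P(E)\cH_\pi\big)
\]
defines a measure on $\widehat{\Gamma_0}$ of total mass $\dim_G\pi$.

\begin{thm}\label{thm:lattice}
Let $\dim_G\pi<\infty$. There is a tight frame of the form $\pi(\Gamma)\eta$ iff
\begin{equation}\label{eq:lattice}
{\rm covol}(\Gamma)\cdot\nu_\pi\le\mu_0~.
\end{equation}
Any such $\eta$ is a multiple of an admissible vector. There is an orthonormal basis of this form iff equality holds in (\ref{eq:lattice}).
\end{thm}

\begin{cor}\label{cor:lattice}
\begin{enumerate}
\item[(i)] Every lattice in a nilpotent Lie group has a nonzero bandlimited sampling space.
\item[(ii)] For $n\ge2$, no lattice in the $(2n+1)$-dimensional Heisenberg group has a sampling space with the interpolation property.
\end{enumerate}
\end{cor}

Here ``bandlimited'' means that the spectrum is bounded in the standard cross-section of the generic coadjoint orbits. Part (i) answers the existence problem posed in the introduction of \cite{Ou2}.

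\begin{rems}
\begin{enumerate}
\item On the real line, Corollary \ref{cor:main} fails even if $\Gamma$ may depend on $\cH$. An admissible $\Phi\in\PW_\Omega$ has $|\widehat\Phi|=\chi_\Omega$, so part (iii) would give an orthogonal basis of exponentials in $\Lt(\Omega)$. Some sets $\Omega$ do not even have a Riesz basis of exponentials \cite{KNO}.
\item Theorem \ref{thm:lattice} says that a lattice produces aliasing along the centre and nowhere else. The sets that we construct for Theorem \ref{thm:main} meet each coset of the centre at most once. Corollary \ref{cor:lattice}(ii) shows that giving up the subgroup property can be necessary for obtaining even one space with interpolation.
\item As in \cite{Fu}, the sampling space is an equivalent copy of $\cH$ and in general not $\cH$ itself. We make no claim about the decay or smoothness of its sinc-type function, beyond continuity and square-integrability. For the nonamenable groups in Theorem \ref{thm:other}, density is meant only in the sense of Definition \ref{def:univ}. We do not know whether every nonabelian unimodular exponential Lie group has universal quasi-lattices.
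\end{enumerate}
\end{rems}

\section{Reduction to subgroups}

We show that universal quasi-lattices can be inherited from two kinds of subgroups, cocompact ones and certain open ones.

Let $G_0<G$ be closed, unimodular and cocompact. There are a relatively compact Borel set $C$ of representatives of $G_0\backslash G$ and a finite measure $\nu$ on $C$ such that
\begin{equation}\label{eq:weil}
\int_Gg(x)\,dx=\int_C\int_{G_0}g(yc)\,dy\,d\nu(c)=\int_C\int_{G_0}g(c^{-1}y)\,dy\,d\nu(c)~.
\end{equation}
The first equality is Weil's formula, and the second follows by inversion. Put $v=\nu(C)$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(a)] If $\dim_G\pi<\infty$, then $\dim_{G_0}(\pi|_{G_0})=v\dim_G\pi$.
\item[(b)] If $\eta$ is admissible for $\pi|_{G_0}$, then $v^{-1/2}\eta$ is admissible for $\pi$.
\item[(c)] A universal quasi-lattice of density $D$ in $G_0$ is a universal quasi-lattice of density $D/v$ in $G$.
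\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\eta_i)$ be admissible for $\pi$, let $(b_j)$ be an orthonormal basis of $\Lt(C,\nu)$, and put $\eta_{ij}=\int_C\overline{b_j(c)}\,\pi(c)\eta_i\,d\nu(c)$. Parseval's formula gives
\[
\sum_j\|\eta_{ij}\|^2=v\|\eta_i\|^2~,\qquad
\sum_j|\langle f,\pi(y)\eta_{ij}\rangle|^2=\int_C|\langle f,\pi(yc)\eta_i\rangle|^2d\nu(c)~.
\]
By (\ref{eq:weil}), the family $(\eta_{ij})$ is admissible for $\pi|_{G_0}$, which proves (a). For (b), the second form of (\ref{eq:weil}) yields $\|V_\eta f\|_2^2=\int_C\|\pi(c)f\|^2d\nu(c)=v\|f\|^2$. If $F$ is a cell in $G_0$, then $FC$ is a cell in $G$, of measure $v/D$. So (c) follows from (a) and (b).
\end{proof}

Now let $N$ be an open normal subgroup of $G$, with the restricted Haar measure, and let $W$ be a set of representatives of $G/N$. Call a closed $N$-invariant subspace $\cK\subset\cH_\pi$ {\bf wandering} if $\cH_\pi=\bigoplus_{w\in W}\pi(w)\cK$.

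\begin{lemma}\label{lem:wand}
Let $\cK$ be wandering and $\Gamma\subset N$. Suppose that $\eta\in\cK$ is admissible for the action of $N$ on $\cK$, and that $\pi(\Gamma)\eta$ is a tight frame of $\cK$ with constant $D$. Then $\eta$ is admissible for $\pi$, and $\pi(W\Gamma)\eta$ is a tight frame of $\cH_\pi$ with constant $D$. If $\Gamma$ is a quasi-lattice in $N$, then $W\Gamma$ is one in $G$, with the same cell.
\end{lemma}

\begin{proof}
Let $f_w$ be the projection of $\pi(w)^{-1}f$ onto $\cK$. Then $\sum_w\|f_w\|^2=\|f\|^2$, and $\langle f,\pi(wy)\eta\rangle=\langle f_w,\pi(y)\eta\rangle$ for $y\in N$. Integrate the squared modulus over $y\in N$, or sum it over $y\in\Gamma$, and then sum over $w$. The last statement holds because $N$ is open and $(W\Gamma)^{-1}W\Gamma\cap N=\Gamma^{-1}\Gamma$.
\end{proof}

The basic example comes from a convolution idempotent $S=S^*=S*S\in\Lt(G)$ that vanishes outside $N$. Right convolution with $S$ is a projection that commutes with $\lambda_G$ and preserves $\Lt(N)$. Hence
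\begin{equation}\label{eq:ind}
\Lt(G)*S=\bigoplus_{w\in W}\lambda_G(w)\big(\Lt(N)*S\big)~.
\end{equation}
The vector $S$ is admissible both for $G$ on $\Lt(G)*S$ and for $N$ on $\Lt(N)*S$. Under the following condition, these spaces account for all representations of finite Plancherel dimension:
\begin{itemize}
\item[$(*)$] For every $g\in G\setminus N$ there is $z$ in the centre $Z(N)$ of $N$ such that $g^{-1}z^{-1}gz$ generates an infinite discrete subgroup.
\end{itemize}

\begin{prop}\label{prop:ind}
Assume $(*)$, and let $\dim_G\pi<\infty$. Then $\pi$ is equivalent to a countable direct sum $\bigoplus_j\Lt(G)*S_j$, where the $S_j$ are selfadjoint convolution idempotents vanishing outside $N$. In particular, there is a wandering subspace $\cK$ with $\dim_N\cK=\dim_G\pi$.
\end{prop}

\begin{proof}
We use the notation of the appendix: ${\cal R}$ is the commutant of $\lambda_G$, $\tau$ is its trace, and $R_\varphi f=f*\varphi$.

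{\em Step 1. A bounded operator $R_\varphi$, with $\varphi\in\Lt(G)$, commutes with $\varrho_G(Z(N))$ iff $\varphi$ vanishes outside $N$.} Commutation with $\varrho_G(z)$ means that $\varphi(z^{-1}xz)=\varphi(x)$ almost everywhere. For $z\in Z(N)$ this holds if $\varphi$ vanishes outside $N$. Conversely, let $g\notin N$, take $z$ from $(*)$, and put $u=g^{-1}z^{-1}gz$. Since $Z(N)$ is normal in $G$, we have $u\in Z(N)$. It follows that $z^{-1}xz=xu$ for all $x\in gN$. So the $\Lt$-function $\varphi\chi_{gN}$ is invariant under right translation by an infinite discrete group, and it vanishes.

{\em Step 2. For every nonzero projection $p\in{\cal R}$ there is a nonzero projection $R_S\precsim p$ with $S$ vanishing outside $N$.} As $N$ is open, $C_c(N)$ contains an approximate identity. Pick $\varphi\in C_c(N)$ with $R_\varphi p\ne0$. For small $\varepsilon>0$, the spectral projection $q=\chi_{(\varepsilon,\infty)}(R_\varphi^*R_\varphi)$ satisfies $qp\ne0$. We have $\tau(q)\le\|\varphi\|_2^2/\varepsilon$, and $q$ commutes with $\varrho_G(Z(N))$ by Step 1.

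Thus $q{\cal R}q$ is a finite von Neumann algebra containing the abelian group of unitaries $\varrho_G(Z(N))q$. Choose a maximal abelian $*$-subalgebra ${\cal A}\subset q{\cal R}q$ containing this group. The range projection $p'$ of $qp$ is a nonzero element of $q{\cal R}q$, and $p'\precsim p$ by polar decomposition. Lemma \ref{lem:masa} provides a nonzero projection $r\in{\cal A}$ with $r\precsim p'$. Since $\tau(r)<\infty$, we have $r=R_S$ for a selfadjoint idempotent $S\in\Lt(G)$. Since $r\le q$ commutes with $\varrho_G(Z(N))q$, it commutes with $\varrho_G(Z(N))$. By Step 1, $S$ vanishes outside $N$.

{\em Step 3.} Take a maximal family of mutually orthogonal nonzero invariant subspaces of $\cH_\pi$, each equivalent to a space as in (\ref{eq:ind}). The family is countable. Suppose that its orthogonal complement is nonzero. The complement has an admissible family, and hence a nonzero bounded intertwiner into $\Lt(G)$. By polar decomposition it contains a copy of $p\Lt(G)$ for some nonzero projection $p\in{\cal R}$. Step 2 now contradicts maximality.

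Finally, $\cK=\bigoplus_j\Lt(N)*S_j$ is wandering, and both dimensions equal $\sum_j\|S_j\|_2^2$.
\end{proof}

Combining the proposition with Lemma \ref{lem:wand}, we obtain:

\begin{cor}\label{cor:ind}
Assume $(*)$. If $\Gamma$ is a universal quasi-lattice of density $D$ in $N$, then $W\Gamma$ is a universal quasi-lattice of density $D$ in $G$.
\end{cor}

\section{Packing a spectrum into a torus}

The reductions will end at an abelian subgroup, which has no universal sets of its own. There we use conjugation by an element outside the subgroup to move the parts of a spectrum until they no longer alias.

Let $T\in{\rm GL}(n,\RR)$ with $|\det T|=1$. We call a lattice $L\subset\RR^n$ {\bf adapted to $T$} if there is a sequence of integers $k_i$ such that
\begin{enumerate}
\item[(A1)] $T^{k_i}\ell\to\infty$ for every $\ell\in L\setminus\{0\}$;
\item[(A2)] the lattices $T^{k_i}L$ stay in a compact subset of the space of lattices.
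\end{enumerate}

\begin{lemma}\label{lem:adapted}
If $\sup_{k\in\ZZ}\|T^k\|=\infty$, then almost every lattice of a given covolume is adapted to $T$.
\end{lemma}

\begin{proof}
Passing to $T^2$ or $T^{-2}$, we may assume that $\det T=1$ and that the positive powers of $T$ are unbounded. Then $T$ has an eigenvalue of modulus greater than $1$, or a nontrivial Jordan block with eigenvalue of modulus $1$. In both cases there is a proper subspace $U\subset\RR^n$ such that $T^kx\to\infty$ as $k\to\infty$ for all $x\notin U$.

For each $x\ne0$ the set $\{g\in{\rm SL}(n,\RR):gx\in U\}$ is null. So almost every $L$ satisfies $L\cap U=\{0\}$. The space ${\rm SL}(n,\RR)/{\rm SL}(n,\ZZ)$ has finite invariant measure. By Poincar\'e's recurrence theorem, almost every $L$ therefore also satisfies $T^{k_i}L\to L$ for some $k_i\to\infty$.
\end{proof}

\begin{prop}\label{prop:pack}
Let $L$ be adapted to $T$, with covolume $1/D$, and let $B$ be the transpose of $T$. Let $(E_j)$ be a countable family of Borel subsets of $\RR^n$, not necessarily disjoint, with $\sum_j|E_j|\le D$. Then there are partitions $E_j=\bigcup_{k\in\ZZ}E_{j,k}$, up to null sets, such that the sets
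\[
B^kE_{j,k}+\alpha\qquad(\mbox{all }j,~k\in\ZZ,~\alpha\in L^\perp)
\]
are pairwise disjoint.
\end{prop}

\begin{proof}
Let $Q$ be a fundamental parallelepiped of $L^\perp$, so that $|Q|=D$. Regard the $E_j$ as separate measure spaces, and enumerate the triples $(j,k,\alpha)$. At the step $(j,k,\alpha)$, take all points $\omega\in E_j$ not yet matched for which $B^k\omega-\alpha$ is a point of $Q$ not yet matched. Match each such $\omega$ with $B^k\omega-\alpha$, and put it into $E_{j,k}$. This defines a measure-preserving Borel injection from a part of the disjoint union of the $E_j$ into $Q$. Injectivity gives the asserted disjointness.

It remains to show that the set $E_j'\subset E_j$ of points never matched is null. Let $Q'$ be the corresponding subset of $Q$. By construction,
\begin{equation}\label{eq:left}
B^kE_j'\cap(Q'+L^\perp)=\emptyset\quad\mbox{for all }j,k~,\qquad
|Q'|=D-\sum_j|E_j\setminus E_j'|\ge\sum_j|E_j'|~.
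\end{equation}
Suppose that some $E_j'$ contains a bounded Borel set $E$ of positive measure. Then $|Q'|>0$. Consider the $L^\perp$-periodic functions
\[
g_i(\omega)=\sum_{\alpha\in L^\perp}\chi_E\big(B^{-k_i}(\omega+\alpha)\big)~.
\]
The value $g_i(\omega)$ is the number of points of $E$ in a coset of $B^{-k_i}L^\perp=(T^{k_i}L)^\perp$. By (A2) these dual lattices stay in a compact set, so the lengths of their nonzero vectors are bounded away from zero. Hence the $g_i$ are uniformly bounded. For $\ell\in L$,
\[
\int_Qg_i(\omega)e^{2\pi i\langle\omega,\ell\rangle}d\omega=\int_Ee^{2\pi i\langle\omega,T^{k_i}\ell\rangle}d\omega~.
\]
This equals $|E|$ for $\ell=0$. For $\ell\ne0$ it tends to zero, by (A1) and the Riemann-Lebesgue lemma. Therefore $g_i$ converges weakly in $\Lt(Q)$ to the constant $|E|/D$, and $\int_{Q'}g_i\to|E|\,|Q'|/D>0$. But $g_i$ vanishes on $Q'$ by (\ref{eq:left}), a contradiction.
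\end{proof}

\begin{prop}\label{prop:base}
Let $A\cong\RR^n$ be an open normal subgroup of $G$ which equals its centraliser, and let $W$ be a set of representatives of $G/A$. Fix $a\in G$ and put $Tx=a^{-1}xa$ for $x\in A$. If $L\subset A$ is adapted to $T$ and has covolume $1/D$, then $WL$ is a universal quasi-lattice of density $D$ in $G$.
\end{prop}

\begin{proof}
Choose coordinates on $A$ in which Haar measure is Lebesgue measure. Unimodularity of $G$ gives $|\det T|=1$. Condition $(*)$ holds for $N=A$, since every nonzero vector generates an infinite discrete subgroup.

The selfadjoint convolution idempotents in $\Lt(A)$ are the functions $S_E$ of Example \ref{ex:kl}. Extend them by zero to $G$, and put
\[
\cH_E=\Lt(G)*S_E=\bigoplus_{w\in W}\lambda_G(w)\PW_E~.
\]
This is the closed leftinvariant space generated by $S_E$, and disjoint unions of sets correspond to orthogonal sums of spaces. Moreover
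\[
\lambda_G(a)\varrho_G(a)S_E=S_E\circ T=S_{BE}~,
\]
where $B$ is the transpose of $T$. Hence $\varrho_G(a)$ is an equivalence of $\cH_E$ onto $\cH_{BE}$.

Let $\dim_G\pi\le D$. By Proposition \ref{prop:ind}, $\cH_\pi\simeq\bigoplus_j\cH_{E_j}$ with $\sum_j|E_j|=\dim_G\pi$. Take the partitions from Proposition \ref{prop:pack}, and let $\Omega=\bigcup_{j,k}B^kE_{j,k}$. Then
\[
\cH_\pi\simeq\bigoplus_{j,k}\cH_{E_{j,k}}\simeq\bigoplus_{j,k}\cH_{B^kE_{j,k}}=\cH_\Omega~.
\]
The $L^\perp$-translates of $\Omega$ are pairwise disjoint. By Example \ref{ex:kl}, the $L$-translates of the admissible vector $S_\Omega$ are a tight frame of the wandering subspace $\PW_\Omega$, with constant $D$. Lemma \ref{lem:wand} completes the proof.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be nonabelian, with Lie algebra $\mathfrak g$, and let $\mathfrak z$ be the centre of $\mathfrak g$. We use induction on the dimension of $\mathfrak g$. By nilpotency there is $Y\in\mathfrak g\setminus\mathfrak z$ with $[\mathfrak g,Y]\subset\mathfrak z$. Let $\mathfrak n$ be the centraliser of $Y$. Since
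\[
[[X,X'],Y]=[X,[X',Y]]-[X',[X,Y]]=0~,
\]
$\mathfrak n$ is a proper ideal containing $[\mathfrak g,\mathfrak g]$. Thus $N=\exp\mathfrak n$ is closed and normal, and $G/N\cong\RR^s$ with $s\ge1$.

Let $G_0$ be the preimage of $\ZZ^s$ in $G$. It is closed, cocompact and unimodular, and $N$ is open and normal in $G_0$. By Lemma \ref{lem:res}(c), it suffices to find universal quasi-lattices of every density in $G_0$.

The element $z=\exp Y$ is central in $N$. For $g=\exp X\notin N$ we have $gzg^{-1}=\exp(Y+[X,Y])\ne z$. Every element of $G\setminus\{e\}$ generates an infinite discrete subgroup, so the pair $N\subset G_0$ satisfies $(*)$.

If $N$ is nonabelian, the induction hypothesis and Corollary \ref{cor:ind} give the required sets. If $N$ is abelian, then it is its own centraliser in $G_0$, because no element outside $N$ commutes with $z$. Conjugation by any $a\in G_0\setminus N$ is then a unipotent linear map of $N$ other than the identity, so its powers are unbounded. Lemma \ref{lem:adapted} and Proposition \ref{prop:base} give the required sets. This case does not use the induction hypothesis, so it also starts the induction.

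Finally, let $\Gamma\subset\RR^n$ be a quasi-lattice of density $D$, and pick $\gamma\ne\gamma'$ in $\Gamma$. Choose a set $\Omega$ of measure $D$ on which $\cos2\pi\langle\omega,\gamma-\gamma'\rangle>0$. For every nonzero $\Phi\in\PW_\Omega$, the scalar product of the translates of $\Phi$ by $\gamma$ and $\gamma'$ has positive real part. If $\Gamma$ were universal, Lemma \ref{lem:basic} would give a nonzero $\Phi\in\PW_\Omega$ with orthogonal $\Gamma$-translates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wav}]
The range $\cH$ of $\chi_{[1,a^2)}({\cal L})$ is closed and leftinvariant. Its elements lie in the domain of every power of the subelliptic operator ${\cal L}$, so they are continuous, and $\dim_G\cH<\infty$. Since ${\cal L}$ is homogeneous of degree two and has trivial kernel in $\Lt(G)$, the dilates of $\cH$ by the powers of $a$ form an orthogonal decomposition of $\Lt(G)$. Apply Corollary \ref{cor:main}(iii) with $D=\dim_G\cH$, and put $\psi=D^{-1/2}\Phi$.
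\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
The group $G/A$ has a lattice and is therefore unimodular. Since $G$ is unimodular too, conjugation preserves the Haar measure of $A$. Hence the preimage $G_0$ of the lattice is a closed, cocompact, unimodular subgroup in which $A$ is open. Apply Lemma \ref{lem:adapted} and Proposition \ref{prop:base} to $G_0$, and then Lemma \ref{lem:res}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Lattices in $G$ are cocompact, so Lemma \ref{lem:res} applies to $G_0=\Gamma$ with counting measure and $v={\rm covol}(\Gamma)$. The system $\pi(\Gamma)\eta$ is a tight frame with constant $1$ iff $\eta$ is admissible for $\pi|_\Gamma$. In that case $v^{-1/2}\eta$ is admissible for $\pi$. Such an $\eta$ exists iff $\pi|_\Gamma$ is equivalent to a subrepresentation of $\lambda_\Gamma$, and an orthonormal basis exists iff $\pi|_\Gamma\simeq\lambda_\Gamma$.

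If $\gamma\in\Gamma$ has a finite conjugacy class, then its centraliser in $\Gamma$ is a lattice in $G$. The logarithm of a lattice spans $\mathfrak g$, so $\gamma\in\Gamma_0$. A central element of the von Neumann algebra of $\Gamma$ is convolution with a class function in $\ell^2(\Gamma)$, which must therefore be supported in $\Gamma_0$. Thus the centre is ${\rm L}^\infty(\widehat{\Gamma_0},\mu_0)$.

Let $\Delta$ be the centre-valued dimension of $\pi|_\Gamma$, as in the appendix. Lemma \ref{lem:res}(a) gives
\[
\int_E\Delta\,d\mu_0=\dim_\Gamma\big(P(E)\cH_\pi\big)=v\,\nu_\pi(E)
\]
for all Borel sets $E\subset\widehat{\Gamma_0}$. The two conditions on $\pi|_\Gamma$ are $\Delta\le1$ and $\Delta=1$ respectively, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
(i) The abelian case is Example \ref{ex:kl}. Otherwise fix a strong Malcev basis through $\mathfrak z$. By \cite[Section 4.3]{CoGr}, the generic irreducible representations are parametrised by a conull subset of a space $\mathfrak z^*\times\RR^s$, the first component being the central character. Plancherel measure is $|{\rm Pf}(\omega)|\,d\omega$, where ${\rm Pf}$ is a homogeneous polynomial of positive degree.

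Let $\pi$ be multiplicity-free, with spectrum the cube of side $\varepsilon$ about the origin. The group $\Gamma_0$ is a lattice in $Z(G)$ \cite[Section 5.2]{CoGr}. For small $\varepsilon$, the projection of the cube to $\mathfrak z^*$ therefore embeds in $\widehat{\Gamma_0}$, and the density of $\nu_\pi$ with respect to $\mu_0$ is $O(\varepsilon)$. So (\ref{eq:lattice}) holds for small $\varepsilon$, and Lemma \ref{lem:basic} gives a sampling space equivalent to $\pi$.

(ii) Here Plancherel measure is $|h|^ndh$. If $\Gamma_0=r\ZZ$, then (\ref{eq:lattice}) reads
\begin{equation}\label{eq:heis}
\sum_{k\in\ZZ}m\Big(h+\frac kr\Big)\Big|h+\frac kr\Big|^n\le\frac r{{\rm covol}(\Gamma)}\qquad\mbox{almost everywhere.}
\end{equation}
For $n=1$ and the integer lattice this is (\ref{eq:fuehr}). The interpolation property would force equality in (\ref{eq:heis}). For almost every $h$, the integer sequence $(m(h+k/r))_k$ would then be nonzero and finitely supported. There are only countably many such sequences, so one of them, say $(m_k)$, would occur for infinitely many $h$. But for $n\ge2$ the function $h\mapsto\sum_km_k|h+k/r|^n$ is strictly convex, and takes no value more than twice.
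\end{proof}

\section{A concrete example}

We use the coordinates of \cite{Fu}, in which $\HH=\RR^3$ with Lebesgue measure and
\[
(p,q,t)(p',q',t')=\big(p+p',\,q+q',\,t+t'+(pq'-qp')/2\big)~.
\]
For $\theta\in\RR$ let
\[
\Gamma^\theta=\Big\{\Big(k,~l+\theta n,~n+\tfrac12k(l+\theta n)\Big):k,l,n\in\ZZ\Big\}~.
\]
For $\theta=0$ this is the integer lattice, which is governed by (\ref{eq:fuehr}). From now on let $\theta$ be irrational.

\medskip\noindent
{\bf 1. The subgroups.} Take $A=\{(0,q,t)\}$, $a=(1,0,0)$ and $G_0=\{(p,q,t):p\in\ZZ\}$. Then $v=1$ and $T(q,t)=(q,t-q)$. We have $\Gamma^\theta=WL$, where $W=\{a^k:k\in\ZZ\}$ and $L=\{(l+\theta n,n):l,n\in\ZZ\}$ has covolume $1$.

\medskip\noindent
{\bf 2. The lattice $L$ is adapted to $T$.} A nonzero $\ell\in L$ has nonzero first coordinate, so $T^k\ell\to\infty$. Suppose that for all large $k$ there is a primitive $\ell_k\in L$ with $\|T^k\ell_k\|<1/2$. Since $\|T\|\le2$, the vectors $T^{k+1}\ell_k$ and $T^{k+1}\ell_{k+1}$ both have length less than $1$. In a planar lattice of covolume $1$ they must be parallel, so $\ell_{k+1}=\pm\ell_k$. This contradicts $T^k\ell\to\infty$. Hence infinitely many of the lattices $T^kL$ have no nonzero vector shorter than $1/2$, and (A2) follows from Mahler's compactness criterion.

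\medskip\noindent
{\bf 3. The sinc-type function.} Let $m$ be a multiplicity function with $\int m(h)|h|\,dh\le1$, and put $\Sigma_j=\{h:m(h)\ge j\}$. The corresponding representation acts on $\bigoplus_{j\ge1}\Lt(\RR\times\Sigma_j,d\xi\,dh)$ by
\[
[\pi(p,q,t)f]_j(\xi,h)=e^{2\pi i(ht+q\xi+hpq/2)}f_j(\xi+hp,h)~.
\]
The set $E_j=\{(\xi,h):h\in\Sigma_j,~0\le\xi<|h|\}$ is a fundamental domain for the shear $B(\xi,h)=(\xi-h,h)$ on $\RR\times\Sigma_j$, and $\sum_j|E_j|=\int m(h)|h|\,dh$. Proposition \ref{prop:pack} turns the $E_j$ into fundamental domains $\Omega_j=\bigcup_kB^kE_{j,k}$ whose $L^\perp$-translates are all disjoint. The subspace $\bigoplus_j\Lt(\Omega_j)$ is wandering for $A\subset G_0$. By Lemmas \ref{lem:wand} and \ref{lem:res}(b), the vector $\eta=(\chi_{\Omega_j})_j$ is admissible, and $\pi(\Gamma^\theta)\eta$ is a tight frame with constant $1$.

\medskip
Proposition \ref{prop:base} and Lemmas \ref{lem:res} and \ref{lem:basic} now give the following statement, in which $S=V_\eta\eta$.

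\begin{thm}
For every irrational $\theta$, the set $\Gamma^\theta$ is a universal quasi-lattice of density $1$ in $\HH$. If $0<\int m(h)|h|\,dh\le1$, then
\[
S(p,q,t)=\sum_{j\ge1}\int_{\Omega_j}\chi_{\Omega_j}(\xi+hp,h)\,e^{-2\pi i(ht+q\xi+hpq/2)}\,d\xi\,dh
\]
is the sinc-type function of a sampling space for $\Gamma^\theta$ with multiplicity function $m$ and constant $1$. This space has the interpolation property iff $\int m(h)|h|\,dh=1$.
\end{thm}

Other densities are obtained by applying dilations to $\Gamma^\theta$. This covers spectra with unbounded support, as well as the space of \cite[Corollary 4.5]{Fu}, which has no tight frame of translates along any lattice.

\appendix
\section{Projections in von Neumann algebras}

For projections in a von Neumann algebra, $r\precsim p$ means that $r=u^*u$ and $uu^*\le p$ for some $u$ in the algebra. We use three groups of standard facts.

\begin{enumerate}
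\item For unimodular $G$, the commutant ${\cal R}$ of $\lambda_G$ carries a faithful normal semifinite trace $\tau$ with the following property. We have $\tau(x^*x)<\infty$ iff $x$ is a bounded right convolution $R_\varphi$ with $\varphi\in\Lt(G)$, and then $\tau(x^*x)=\|\varphi\|_2^2$. In particular, the projections of finite trace are the $R_S$ with $S=S^*=S*S\in\Lt(G)$. See \cite[13.10, 17.2]{Di}.

\item A finite von Neumann algebra has a faithful centre-valued trace $x\mapsto x^\natural$, and $r\precsim p$ iff $r^\natural\le p^\natural$. The support of $p^\natural$ is the central support of $p$. In any von Neumann algebra ${\cal M}$, if $r{\cal M}r$ is abelian and $p$ has central support $1$, then $r\precsim p$. See \cite[Sections 6.4, 8.2, 8.4]{KaRi}.

\item Let $\Gamma$ be discrete, and let $\tau$ denote the canonical trace of its von Neumann algebra. An admissible family embeds a representation $\sigma$ in a multiple of $\lambda_\Gamma$, and $\dim_\Gamma\sigma$ is its von Neumann dimension. If this is finite, there is a positive element $\Delta$ affiliated with the centre such that $\dim_\Gamma(z\cH_\sigma)=\tau(z\Delta)$ for all central projections $z$. The representation $\sigma$ embeds in $\lambda_\Gamma$ iff $\Delta\le1$, and it is equivalent to $\lambda_\Gamma$ iff $\Delta=1$. See \cite{Be}.
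\end{enumerate}

The following lemma is a weak form of a result in \cite{Ka}. We include a proof for the reader's convenience.

\begin{lemma}\label{lem:masa}
Let ${\cal A}$ be a maximal abelian $*$-subalgebra of a finite von Neumann algebra ${\cal M}$. For every nonzero projection $p\in{\cal M}$ there is a nonzero projection $r\in{\cal A}$ with $r\precsim p$.
\end{lemma}

\begin{proof}
The centre ${\cal Z}$ of ${\cal M}$ is contained in ${\cal A}$. After multiplying everything by a nonzero central projection, we may assume that $p^\natural\ge\delta1$ for some $\delta>0$.

Suppose first that ${\cal A}r={\cal Z}r$ for some nonzero projection $r\in{\cal A}$. This algebra is both maximal abelian and central in $r{\cal M}r$. So $r{\cal M}r$ is abelian, and $r\precsim p$.

Otherwise every nonzero projection $r\in{\cal A}$ is a sum $r_1+r_2$ of projections in ${\cal A}$ with $r_1\notin{\cal Z}r$. The central supports of $r_1$ and $r_2$ are then not orthogonal, so $r_1^\natural r_2^\natural\ne0$. After exchanging $r_1$ and $r_2$ if necessary, we find a central projection $z$ with $zr_1\ne0$ and $zr_1^\natural\le zr_2^\natural$. Thus $zr_1$ is a nonzero projection in ${\cal A}$ with $(zr_1)^\natural\le r^\natural/2$. Starting from $r=1$ and repeating this finitely often, we reach a nonzero projection $r\in{\cal A}$ with $r^\natural\le\delta1\le p^\natural$.
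\end{proof}

\end{document}
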